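\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bd}{\partial\Omega}

\title{The distance to the cut locus in Finsler geometry:\\
a short proof of the theorem of Li and Nirenberg}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\noindent{\bf 1.1.}\
Let $\Omega$ be a bounded $C^{2,1}$ domain in $\R^n$, and let $u$ be the
viscosity solution of
\begin{equation}
H(x,\nabla u)=1\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }\bd .
\label{HJ}
\end{equation}
Li and Nirenberg \cite{LN} showed, under a convexity condition on $H$, that
$u$ is locally $C^{1,1}$ outside a closed set of finite $(n-1)$-dimensional
Hausdorff measure. They deduced this from their main theorem, which says that
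in a Finsler manifold the length of the normal geodesic from the boundary to
the cut locus is a Lipschitz function of its starting point.

We give a short proof of that theorem, under the same hypotheses. The
estimates use only the geodesic equations and Taylor's formula. Conjugate
points, Jacobi fields and the index form do not appear.

\bigskip
\noindent{\bf 1.2. The theorem.}\
Let $M$ be a connected smooth $n$-manifold with a smooth Finsler metric
$\varphi(x;v)$. Thus $\varphi$ is positively homogeneous of degree one in $v$,
and for $v\ne0$ it is smooth and positive, with $(\varphi^2)_{vv}$ positive
definite. We write $d(x,x')$ for the distance {\it from} $x$ {\it to} $x'$; it
need not be symmetric. As in \cite[Section 2]{LN}, the metric is complete,
forward and backward. Lipschitz continuity and Hausdorff measure refer to an
auxiliary Riemannian distance $d_0$, which is comparable to $d$ on compact
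sets.

Let $\Omega\subset M$ be a domain with nonempty boundary of class
$C^{2,1}_{loc}$: near each boundary point it is given, in suitable
coordinates, by $x_n>f(x_1,\dots,x_{n-1})$ with $f\in C^{2,1}$. Set
$$
u(x)=\min_{y\in\bd}d(y,x),\qquad x\in M,
$$
and call a minimizing $y$ a {\it closest point} to $x$. For $x\in\Omega$ it
makes no difference whether we admit all curves or, as in \cite{LN}, only those
in $\overline\Omega$, since we may discard the part of a curve before its last
contact with $\bd$. Denote by $G$ the largest open subset of $\Omega$ whose
points all have a unique closest point, and put
$$
\Sigma=\Omega\setminus G .
$$

For $y\in\bd$ let $\nu(y)$ be the covector of dual norm one which vanishes on
$T_y\bd$ and is positive on vectors pointing into $\Omega$. The {\it normal
geodesic} $\xi(y,t)$ is the unit speed geodesic with
$$
\xi(y,0)=y,\qquad \varphi_v\big(y;\dot\xi(y,0)\big)=\nu(y).
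$$
Let $\ell(y)\le\infty$ be the first positive time at which it meets $\Sigma$,
and let $m(y)=\xi(y,\ell(y))$ when $\ell(y)$ is finite.

\begin{thm}[Li and Nirenberg]
For every $N>0$ the function $\min(N,\ell)$ is Lipschitz continuous on every
compact subset of $\bd$. Moreover $\Sigma=\{m(y)\ |\ \ell(y)<\infty\}$.
\label{main}
\end{thm}

\begin{cor}
If $B\subset M$ is bounded, then $H^{n-1}(\Sigma\cap B)<\infty$.
\label{measure}
\end{cor}

\noindent{\bf 1.3. Hamilton-Jacobi equations.}\
In (\ref{HJ}), suppose that $H$ is smooth and that the sets
$\{p\ |\ H(x,p)<1\}$, $x\in\overline\Omega$, are bounded, convex and contain
the origin. Suppose also that their boundaries $\{p\ |\ H(x,p)=1\}$ form a
smooth family of hypersurfaces with positive principal curvatures. The support
functions of these sets define a Finsler metric on $\overline\Omega$, which we
extend to $\R^n$ so that it is Euclidean near infinity. By Lions' formula
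\cite[Theorem 5.3]{L}, the viscosity solution is the distance $u$ from $\bd$ in
this metric. This reduction, made in \cite[Section 1.2]{LN}, leads to the
result quoted at the beginning.

\begin{cor}
The largest open subset of $\Omega$ on which $u$ is locally $C^{1,1}$ is $G$.
In particular, the singular set of the viscosity solution of (\ref{HJ}) has
finite $(n-1)$-dimensional Hausdorff measure.
\label{visc}
\end{cor}

\noindent{\bf 1.4. Earlier proofs.}\
For smooth submanifolds of Riemannian manifolds the theorem is due to Itoh and
Tanaka \cite{IT}. They first prove that the distance to the conjugate locus is
Lipschitz, and then estimate the derivative of $\ell$ where the cut point is
not conjugate. Li and Nirenberg construct special coordinates along a geodesic
and compare $\bd$, to second order, with a distance sphere about the cut point.
They then make separate estimates in three situations.

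Castelpietra and Rifford \cite{CR} found a shorter proof. It again begins with
the distance to the conjugate locus, which they study by means of Lagrangian
subspaces and the linearized Hamiltonian flow. Angulo Ardoy and Guijarro
\cite{AG} gave another proof for smooth data, which covers more general sets
than the cut locus and also analyzes conjugate points. Recently Metsch
\cite{Me} carried the method of \cite{IT} over to spacetimes. These papers
contain results on the conjugate locus itself, about which our argument says
nothing.

\bigskip
\noindent{\bf 1.5.}\
Here is the idea of the proof. Suppose the normal geodesic from $y$ has
{\it already} stopped minimizing at time $t$. Then a shorter normal geodesic
reaches the same point:
$$
\xi(y,t)=\xi(z,r),\qquad r<t .
$$
Let $\rho>0$ be the distance between $(y,t)$ and $(z,r)$. Move both $y$ and $z$
by the same small vector $h$, in coordinates on $\bd$. The end points separate
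by $O(|h|\rho)$. By Gauss' lemma, however, their separation {\it along} the
geodesics is only $O(|h|\rho^2)$ (Section 3). On the other hand, by following
the second geodesic and cutting across to the first over a length $\delta$, we
save an amount of order at least $\delta\rho^2$ (Section 4). The factor
$\rho^2$ cancels. So the geodesic from $y+h$ cannot minimize up to time
$t+\delta$ if $\delta$ is much larger than $|h|$.

The plan of translating a second foot point and cutting the corner is that of
Li and Nirenberg \cite[Sections 6 and 7]{LN}. Their error terms do not all
contain the factor $\rho^2$, and their Proposition 7.1 requires $|h|$ to be
small compared with $\rho$. The remaining range, and cut points with only one
closest point, call for their second order analysis. Our contribution is Lemma
\ref{translate}, which holds whatever the ratio of $|h|$ to $\rho$, and its use
just beyond the cut point, where a second geodesic always exists.

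The other ingredients are known, and we include their proofs. Lemma
\ref{taylor} is the usual semiconcavity estimate; see \cite{CS}, and
\cite{CCHW} for the relation between such estimates and the cut time. Lemma
\ref{corner} is a shortening inequality of the kind used by Mather \cite{Ma}.
The use of invariance of domain in Section 5.2 is taken from
\cite[Section 4.2]{LN}.

\section{Preliminaries}

\noindent{\bf 2.1.}\
All geodesics have unit speed. The {\it momentum} of a geodesic $\gamma$ is the
covector $p=\varphi_v(\gamma;\dot\gamma)$. In coordinates, the geodesic
equations and Euler's identity read
\begin{equation}
\dot p=\varphi_x(\gamma;\dot\gamma),\qquad p\cdot\dot\gamma=1 .
\label{geo}
\end{equation}
We use four textbook facts; for the first three see \cite{BCS}.

\medskip
\noindent{\it Fact 1} (Hopf-Rinow). Closed forward and backward balls are
compact, geodesics exist for all time, and any two points are joined by a
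shortest curve.

\medskip
\noindent{\it Fact 2.} A shortest curve, parameterized by arclength, is a
geodesic. In particular it has no corners.

\medskip
\noindent{\it Fact 3.} The map $(x,v)\mapsto(x,\varphi_v(x;v))$ is a
diffeomorphism from the unit vectors onto the unit covectors. Hence a geodesic
is determined by its position and momentum at any one time, and depends
smoothly on these and on the time.

\medskip
\noindent{\it Fact 4} (invariance of domain). A continuous injective map
between $n$-manifolds without boundary is open.

\begin{lem}
Every point of $M$ has a coordinate neighborhood $U$, relatively compact in its
chart, and constants $\epsilon,C_0>0$ with the following property. If
$\gamma:[0,\delta]\to U$ is a geodesic with momentum $p$, $0<\delta\le1$, and
$|v_0|,|v_1|\le\epsilon\delta$, then
$$
d\big(\gamma(0)+v_0,\gamma(\delta)+v_1\big)\le
\delta+p(\delta)\cdot v_1-p(0)\cdot v_0
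+\frac{C_0}{\delta}\big(|v_0|^2+|v_1|^2\big).
$$
\label{taylor}
\end{lem}

\begin{proof}
Let $v(s)$ be affine, with $v(0)=v_0$ and $v(\delta)=v_1$. Both $|v|$ and
$|\dot v|$ are at most $(|v_0|+|v_1|)/\delta\le2\epsilon$. For $\epsilon$
small, the segment from $(\gamma,\dot\gamma)$ to
$(\gamma+v,\dot\gamma+\dot v)$ therefore lies in a fixed compact set on which
$\varphi$ is smooth. By Taylor's formula and (\ref{geo}),
$$
\varphi(\gamma+v;\dot\gamma+\dot v)\le
1+\frac{d}{ds}(p\cdot v)+\frac{C_0}{\delta^2}\big(|v_0|^2+|v_1|^2\big).
$$
Integrate over $[0,\delta]$.
\end{proof}

\noindent{\bf 2.2.}\
Let $p(y,t)$ be the momentum of the normal geodesic $\xi(y,t)$. On $\bd$ we use
the coordinates given by its local representation as a graph. Since $\bd$ is
$C^{2,1}$, the covector $\nu$ is $C^{1,1}$. So by Fact 3,
\begin{equation}
\xi,\ \dot\xi\ \mbox{ and }\ p\ \mbox{ are locally $C^{1,1}$ on }\ \bd\times\R .
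\label{reg}
\end{equation}

We have $u(x')\le u(x)+d(x,x')$. Hence the function $t-u(\xi(y,t))$, which
vanishes at $t=0$, is continuous and nondecreasing. There is thus a {\it cut
time} $\tau(y)\in[0,\infty]$ such that, for $t\ge0$,
$$
u(\xi(y,t))=t\quad\mbox{if }t\le\tau(y),\qquad
u(\xi(y,t))<t\quad\mbox{if }t>\tau(y).
$$
We work with $\tau$, and show at the end that $\tau=\ell$.

\begin{lem}
(i) If $y$ is a closest point to $x\in\Omega$, then $x=\xi(y,u(x))$ and
$u(x)\le\tau(y)$.

(ii) The function $\tau$ has a positive lower bound on each compact subset of
$\bd$, and $\xi(y,t)\in\Omega$ for $0<t\le\tau(y)$.
\label{normal}
\end{lem}

\begin{proof}
(i) Let $\gamma$ be a shortest geodesic from $y$ to $x$, with initial momentum
$p_0$. Then $u(\gamma(s))=s$, so $\gamma$ does not return to $\bd$ and lies in
$\Omega$ for $s>0$. Fix a small $\delta>0$. For $z\in\bd$ near $y$, Lemma
\ref{taylor} gives
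$$
\delta\le d(z,\gamma(\delta))\le\delta-p_0\cdot(z-y)+O(|z-y|^2).
$$
Hence $p_0$ vanishes on $T_y\bd$. As $p_0\cdot\dot\gamma(0)=1$, the vector
$\dot\gamma(0)$ is transversal to $\bd$, and it points into $\Omega$. So
$p_0=\nu(y)$ and $\gamma=\xi(y,\cdot)$.

(ii) Let $y_0\in\bd$. The vector $\dot\xi(y_0,0)$ points strictly into
$\Omega$. By the inverse function theorem, $\xi$ is injective on a small
neighborhood $W$ of $(y_0,0)$, and it maps $W\cap\{t>0\}$ into $\Omega$. For
$(y,t)\in W$ with $t>0$, part (i) gives $\xi(y,t)=\xi(z,r)$, where $z\in\bd$
and $r=u(\xi(y,t))\le t$. If $(y,t)$ is close enough to $(y_0,0)$, then
$(z,r)\in W$, because $d(z,\xi(y,t))\le t$. Hence $r=t$, and $\tau$ has a
positive lower bound near $y_0$. Finally, having entered $\Omega$, the geodesic
cannot meet $\bd$ while $u(\xi(y,t))=t>0$.
\end{proof}

\begin{lem}[Gauss' lemma]
On $\bd\times\R$ we have $p\cdot d\xi=dt$.
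\label{gauss}
\end{lem}

\begin{proof}
By (\ref{geo}), $p\cdot\dot\xi=1$, and for each coordinate $y_j$ on $\bd$,
$$
\partial_t(p\cdot\xi_{y_j})
=\varphi_x\cdot\xi_{y_j}+\varphi_v\cdot\dot\xi_{y_j}
=\partial_{y_j}\big[\varphi(\xi;\dot\xi)\big]=0 .
$$
At $t=0$ we have $p\cdot\xi_{y_j}=0$, by the definition of $\nu$.
\end{proof}

\section{Main Estimates I}

We translate two normal geodesics having a common end point, and estimate the
gap that opens between them. Let $Q$ be a closed ball in the coordinates
$(y,t)$ which $\xi$ maps into a coordinate neighborhood in $M$. Then $\xi$ and
$p$ are $C^{1,1}$ maps from $Q$ to $\R^n$. Given $h\in\R^{n-1}$, a prime will
denote translation by $(h,0)$.

\begin{lem}
Suppose that $a=(y,t)$, $b=(z,r)$ and their translates $a'$, $b'$ lie in $Q$,
and that $\xi(a)=\xi(b)$. Put $\rho=|a-b|$ and $w=\xi(a')-\xi(b')$. Then
$$
|w|\le C|h|\rho,\qquad |p(b')\cdot w|\le C|h|\rho^2,
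$$
where $C$ depends only on the $C^{1,1}$ norms of $\xi$ and $p$ on $Q$.
\label{translate}
\end{lem}

\begin{proof}
Let $c=b+\theta(a-b)$, $0\le\theta\le1$. For $g\in C^{1,1}(Q)$, integrating
$Dg$ over the parallel segments $[b,c]$ and $[b',c']$ gives
\begin{equation}
g(c')-g(b')=g(c)-g(b)+O(|h|\rho).
\label{diff}
\end{equation}
With $g=\xi$ and $\theta=1$, this is the first estimate.

By Lemma \ref{gauss}, $p(c)\cdot D\xi(c)(a-b)=t-r$. Hence
\begin{equation}
p(b)\cdot\big(\xi(a)-\xi(b)\big)
=t-r+\int_0^1\big[p(b)-p(c)\big]\cdot\big[D\xi(c)(a-b)\big]\,d\theta .
\label{key}
\end{equation}
The same identity holds for $a',b',c'$. In passing from one to the other, the
left side changes from $0$ to $p(b')\cdot w$, while $t-r$ and $a-b$ do not
change. Each of the two square brackets is $O(\rho)$. Each changes by
$O(|h|\rho)$: the first by (\ref{diff}) with $g=p$, the second because $D\xi$
is Lipschitz. So their product changes by $O(|h|\rho^2)$.
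\end{proof}

\section{Main Estimates II}

Next we cut the corner between two normal geodesics whose end points nearly
agree. Let $U$, $\epsilon$, $C_0$ be as in Lemma \ref{taylor}.

\begin{lem}
There is a constant $\lambda>0$ with the following property. Let $a=(y,t)$ and
$b=(z,r)$ be points of $\bd\times(0,\infty)$, and suppose that
$$
0<\delta\le\min(1,r),\qquad t+\delta\le\tau(y).
$$
Assume that the arcs $\xi(y,[t,t+\delta])$ and $\xi(z,[r-\delta,r])$ lie in
$U$, and that $w=\xi(a)-\xi(b)$ satisfies $|w|\le\epsilon\delta/2$. Then
\begin{equation}
t-r+\frac{\lambda\delta}{2}\,|p(a)-p(b)|^2\le
p(b)\cdot w+\frac{2C_0}{\delta}|w|^2 .
\label{cut}
\end{equation}
\label{corner}
\end{lem}

\begin{proof}
Put $q=p(a)-p(b)$. Unit covectors over $U$ are bounded, so we can fix
$\lambda\le1/(6C_0)$, independent of $a$, $b$ and $\delta$, such that
$\lambda|q|\le\epsilon/2$. Set
$$
v=\lambda\delta q,\qquad x=\xi(a)+v=\xi(b)+v+w .
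$$
Go from $z$ to $\xi(z,r-\delta)$, then to $x$, and then to $\xi(y,t+\delta)$.
Since $u=t+\delta$ at the last point, two applications of Lemma \ref{taylor}
give
\begin{align*}
t+\delta\le(r-\delta)
&+\Big(\delta+p(b)\cdot(v+w)+\frac{C_0}{\delta}|v+w|^2\Big)\\
&+\Big(\delta-p(a)\cdot v+\frac{C_0}{\delta}|v|^2\Big).
\end{align*}
Therefore
$$
t-r+q\cdot v-\frac{3C_0}{\delta}|v|^2\le p(b)\cdot w+\frac{2C_0}{\delta}|w|^2 .
$$
The terms containing $v$ add up to
$(1-3C_0\lambda)\lambda\delta|q|^2\ge\lambda\delta|q|^2/2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent{\bf 5.1.}\
We first prove that {\it $\min(N,\tau)$ is Lipschitz on each compact set
$\Gamma\subset\bd$.} If it is not, then for $k=1,2,\dots$ there are
$y,y'\in\Gamma$ with
$$
\min(N,\tau(y'))-\min(N,\tau(y))>k^2d_0(y,y').
$$
We suppress the index $k$; limits and the symbols $O$, $o$ refer to
$k\to\infty$. Put $\delta=k\,d_0(y,y')$. Then
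$$
0<\delta<N/k,\qquad d_0(y,y')=o(\delta),\qquad
\tau(y)+\delta<\min(N,\tau(y')).
$$
The point $\xi(y,\tau(y))$ lies in $\Omega$, and $u=\tau(y)$ there. So we can
choose $t>\tau(y)$ so close to $\tau(y)$ that $\xi(y,t)\in\Omega$ and, with
$r=u(\xi(y,t))$,
\begin{equation}
0<t-r<\delta,\qquad t+\delta<\min(N,\tau(y')).
\label{choice}
\end{equation}
By Lemma \ref{normal}(i), $\xi(y,t)=\xi(z,r)$ for some $z\in\bd$. By Fact 1
these points $z$ stay in a compact set. Passing to a subsequence, we have
$$
y,y'\to\bar y,\qquad z\to\bar z,\qquad t,r\to\bar t,
$$
and $\bar t>0$ by Lemma \ref{normal}(ii).

Take $U$ as in Lemma \ref{taylor} about the point
$\xi(\bar y,\bar t)=\xi(\bar z,\bar t)$. Take coordinates on $\bd$ near
$\bar y$ and $\bar z$: a single chart if $\bar y=\bar z$, and otherwise two
charts whose domains, and whose images in $\R^{n-1}$, have disjoint closures.
In these coordinates $h=y'-y=o(\delta)$. Set
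$$
a=(y,t),\qquad b=(z,r),\qquad a'=(y',t),\qquad b'=(z+h,r).
$$
The number $\rho=|a-b|=|a'-b'|$ is bounded, and it is positive since $r<t$. The
gap $w=\xi(a')-\xi(b')$ satisfies
\begin{equation}
w=o(\delta\rho),\qquad p(b')\cdot w=o(\delta\rho^2).
\label{small}
\end{equation}
Indeed, if $\bar y=\bar z$ this follows from Lemma \ref{translate}. Otherwise
$\rho$ is bounded away from zero, and it suffices to note that $w=O(|h|)$.

By (\ref{choice}) and (\ref{small}), Lemma \ref{corner} applies to $a'$ and
$b'$ for large $k$. It yields
$$
t-r+\frac{\lambda\delta}{2}\,|p(a')-p(b')|^2\le o(\delta\rho^2).
$$
Both terms on the left are nonnegative. Together with (\ref{small}), this shows
that
\begin{equation}
|\xi(a')-\xi(b')|+|p(a')-p(b')|+|t-r|=o(\rho).
\label{end}
\end{equation}
But by Fact 3, the starting point of a geodesic arc is a smooth function of its
end point, its final momentum and its length. Hence $\rho=|a'-b'|$ is at most a
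constant times the left side of (\ref{end}). Thus $\rho=o(\rho)$, a
contradiction.

\bigskip
\noindent{\bf 5.2.}\
It remains to identify $\ell$ and $\Sigma$. By Section 5.1, the set
$$
E=\{(y,t)\in\bd\times\R\ |\ 0<t<\tau(y)\}
$$
is open. We claim that
\begin{equation}
(y,t)\in E,\quad 0<r\le\tau(z),\quad \xi(y,t)=\xi(z,r)
\quad\Longrightarrow\quad (y,t)=(z,r).
\label{unique}
\end{equation}
Indeed $t=r$, since both equal the value of $u$ at the common point. Choose $s$
with $t<s<\tau(y)$. The curve which follows $\xi(z,\cdot)$ on $[0,t]$ and
$\xi(y,\cdot)$ on $[t,s]$ has length $s=u(\xi(y,s))$, so it is a shortest
curve. By Fact 2 it has no corner. Hence the two geodesics coincide, and $y=z$.

By (\ref{unique}), $\xi$ is injective on $E$, so $\xi(E)$ is open by Fact 4. By
(\ref{unique}) and Lemma \ref{normal}, each point of $\xi(E)$ lies in $\Omega$
and has a unique closest point. Thus $\xi(E)\subset G$.

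Conversely, for $x\in G$ let $y(x)$ be the closest point, and put
$F(x)=(y(x),u(x))$. The map $F$ is continuous: if $x_i\to x$ in $G$, then the
$y(x_i)$ stay in a compact set, and each of their limit points is a closest
point to $x$. It is injective, since $\xi(F(x))=x$. By Fact 4, $F(G)$ is open
in $\bd\times\R$. An open set contained in $\{0<t\le\tau(y)\}$ is contained in
$E$. Hence
\begin{equation}
G=\xi(E).
\label{G}
\end{equation}

So $\xi(y,t)\in G$ for $0<t<\tau(y)$. If $\tau(y)$ is finite, then
$\xi(y,\tau(y))$ lies in $\Omega$ but, by (\ref{unique}), not in $\xi(E)$; that
is, it lies in $\Sigma$. Therefore $\ell=\tau$. Finally, by Lemma
\ref{normal}(i) every point of $\Sigma$ has the form $\xi(y,t)$ with
$0<t\le\tau(y)$, and (\ref{G}) forces $t=\tau(y)$. Theorem \ref{main} is
proved. \qed

\begin{rem}\rm
Suppose $\bd$ is only $C^{2,\alpha}_{loc}$, $0<\alpha<1$. Then (\ref{reg})
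holds with $C^{1,\alpha}$, and the proof of Lemma \ref{translate} gives the
same estimates with $|h|^\alpha$ in place of $|h|$. Replacing $d_0$ by
$d_0^\alpha$ in Section 5.1, we find that $\min(N,\ell)$ is H\"older continuous
with exponent $\alpha$ on compact sets. The examples in
\cite[Appendix A]{LN} show that no larger exponent works for all such domains.
\end{rem}

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{measure}]
Choose $N>\sup_Bu$. By Fact 1, the closest points to points of $B$ lie in a
compact set $\Gamma\subset\bd$. By Theorem \ref{main}, $\Sigma\cap B$ is
contained in the image of $\Gamma$ under the Lipschitz map
$y\mapsto\xi(y,\min(N,\ell(y)))$, and $H^{n-1}(\Gamma)$ is finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{visc}]
Let $x=\xi(y,t)$ with $0<t\le\tau(y)$, and let $\delta>0$ be small. For
$|v|\le\epsilon\delta$, Lemma \ref{taylor} gives
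\begin{equation}
u(x+v)\le t-\delta+d\big(\xi(y,t-\delta),x+v\big)
\le u(x)+p(y,t)\cdot v+\frac{C_0}{\delta}|v|^2 .
\label{upper}
\end{equation}
If $u$ is differentiable at $x$, it follows that $p(y,t)=du(x)$, and this
determines $y$ by Fact 3. So any open subset of $\Omega$ on which $u$ is
differentiable lies in $G$.

If $t+\delta\le\tau(y)$, we also have
\begin{equation}
u(x+v)\ge t+\delta-d\big(x+v,\xi(y,t+\delta)\big)
\ge u(x)+p(y,t)\cdot v-\frac{C_0}{\delta}|v|^2 .
\label{lower}
\end{equation}
Since $F:G\to E$ is continuous and $E$ is open, one $\delta$ serves in
(\ref{upper}) and (\ref{lower}) for all $x$ near a given point of $G$. Near
that point, then, $u$ is differentiable and
$$
|u(x')-u(x)-du(x)\cdot(x'-x)|\le C|x'-x|^2 .
$$
Apply this to the pairs $(x,x')$, $(x,x'+v)$ and $(x',x'+v)$, where $v$ is any
vector with $|v|=|x'-x|$. We obtain $|(du(x')-du(x))\cdot v|\le6C|v|^2$, so
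$du$ is locally Lipschitz in $G$. The last assertion now follows from Corollary
\ref{measure} with $B=\Omega$.
\end{proof}

\end{document}
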